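\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pmf}{\mathfrak{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Cb}{\mathcal{C}_{\rm b}(D_\beta)}
\newcommand{\Ps}{\P^{\rm (sym)}_{N,\beta}}
\newcommand{\Es}{\E^{\rm (sym)}_{N,\beta}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Large deviations for symmetrised random walks via cycles]
{A short proof of the large deviations principle for symmetrised systems of random walks}
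\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ random paths in $\Z^d$ whose initial points are independent and whose terminal points are a uniform random permutation of the initial points. Adams and Dorlas showed that the empirical path measure satisfies a large deviations principle. We give a short proof of their theorem, for every initial distribution and every family of bridges, that takes no large deviations principle as an input. For the lower bound we keep only the permutations with a single cycle, which costs a factor $1/N$. For the upper bound we normalise the test functions so that each cycle has bounded weight, whatever its length. The principles for the mean of occupation local times and, under a moment condition, for the mean of paths follow by convex duality.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$ and a probability measure $m$ on $\Z^d$. Let $D_\beta$ be the Polish space of c\`adl\`ag paths $\omega\colon[0,\beta]\to\Z^d$ with the Skorokhod topology. For $x,y\in\Z^d$ let $\P^\beta_{x,y}$ be a probability measure on $D_\beta$ under which $\omega_0=x$ and $\omega_\beta=y$ almost surely. Random walk bridges are the main example, but nothing more is assumed. With $\Sym_N$ the symmetric group, the \emph{symmetrised measure} on $D_\beta^N$ is
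\begin{equation}\label{sym}
\Ps=\frac1{N!}\sum_{\sigma\in\Sym_N}\ \sum_{x_1,\dots,x_N\in\Z^d}\ \bigotimes_{i=1}^N m(x_i)\,\P^\beta_{x_i,x_{\sigma(i)}}.
\end{equation}
To sample from it, take independent points $X_1,\dots,X_N$ with law $m$ and an independent uniform permutation $\sigma$, and join each $X_i$ to $X_{\sigma(i)}$ by conditionally independent bridges $\xi^{(i)}$. Such measures appear in Feynman--Kac formulae for Bosons at inverse temperature $\beta$.

The main theorem of Adams and Dorlas \cite[Th.~2.1]{AD08} is a large deviations principle under $\Ps$ for the \emph{empirical path measure}
\[
L_N=\frac1N\sum_{i=1}^N\delta_{\xi^{(i)}}.
\]
We prove it here from two facts about the number $c(\sigma)$ of cycles of a permutation:
\begin{equation}\label{cycles}
\#\{\sigma\in\Sym_N\colon c(\sigma)=1\}=(N-1)!,\qquad
\sum_{\sigma\in\Sym_N}\theta^{c(\sigma)}=\theta(\theta+1)\cdots(\theta+N-1).
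\end{equation}
Both follow by inserting $1,\dots,N$ in turn: the element $j$ either opens a new cycle or is placed after one of the $j-1$ earlier elements.

By the first fact, with probability $1/N$ the paths are the consecutive pieces of one long loop. Apart from the last piece they form a Markov chain, and a change of measure gives the lower bound. For the upper bound we choose test functions for which every cycle contributes at most a constant $\theta$ to the exponential moment. By the second fact this moment is then polynomial in $N$, and Markov's inequality applies. Neither argument is affected by $\Z^d$ being infinite.

We now comment on earlier work. The proof in \cite{AD08} restricts the endpoints to boxes, counts the permutations with given pair frequencies, approximates pair measures by rational ones with equal marginals, applies the G\"artner--Ellis theorem, and finally removes the boxes. Adams and K\"onig \cite{AK08} treat Brownian bridges in a similar way; see \cite{AG24} for trapped bridges. The shortest earlier proof that we know is due to Trashorras \cite{T08}. It combines a Sanov theorem for triangular arrays, a coupling by optimal matchings, and two applications of a theorem on mixtures of large deviation systems. His method also covers Polish state spaces and dependent initial points, which we do not consider. Our proof uses the independence of the initial points in \eqref{sym}, and needs none of the tools just listed.

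The ingredients of our proof are classical. The cycle representation goes back to Feynman \cite{F53}. That one long cycle should account for the rate function is suggested as a heuristic in \cite{AD08} and \cite{AK08}, although their proofs do not use cycles. Adams \cite{A07} uses cycles to prove large deviations for a different symmetrised measure, in the thermodynamic limit. Guionnet and Kammoun \cite{GK23} transfer large deviations between conjugacy invariant permutations by comparing them with a single cycle. Our change of measure is that of Donsker and Varadhan \cite{DV76}. For exponential tightness we split the paths into independent classes and use H\"older's inequality, a standard device for which see \cite{J04}.

Section~\ref{results} states the results and lists the textbook facts that we use. Section~\ref{proofs} contains the proofs. The main theorem is proved in Subsection~\ref{proofmain}, with exponential tightness in Subsection~\ref{tight} and an entropy computation in the appendix, Section~\ref{appendix}. Subsection~\ref{proofmeans} derives the principles for empirical means and is not needed for the main theorem.

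\section{The Results}\label{results}

\subsection{Large deviations for the empirical path measure}

We write $\Pmf(E)$ for the probability measures on a Polish space $E$ with the weak topology, $\la F,\mu\ra=\int F\,\dd\mu$, and $H(\cdot|\cdot)$ for relative entropy. The maps $\omega\mapsto\omega_0$ and $\omega\mapsto\omega_\beta$ are continuous on $D_\beta$. Under $\mu\in\Pmf(D_\beta)$ they have laws $\mu_0$ and $\mu_\beta$ and joint law $\mu_{0,\beta}$. Let $\widetilde\Pmf$ be the set of $Q\in\Pmf(\Z^d\times\Z^d)$ whose two marginals $Q^{(1)}$ and $Q^{(2)}$ agree. Put
\[
\Lambda_Q(F)=\sum_{x,y}Q(x,y)\log\E^\beta_{x,y}(\e^F),\qquad
I^{(Q)}(\mu)=\sup_{F\in\Cb}\big\{\la F,\mu\ra-\Lambda_Q(F)\big\}.
\]
The rate function, called $I^{\rm(sym)}_\beta$ in \cite{AD08}, is
\begin{equation}\label{rate}
I(\mu)=\inf_{Q\in\widetilde\Pmf}\big\{H(Q|Q^{(1)}\otimes m)+I^{(Q)}(\mu)\big\},\qquad\mu\in\Pmf(D_\beta).
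\end{equation}

\begin{theorem}[{\bf LDP for $L_N$}, Adams and Dorlas]\label{main}
The laws of $L_N$ under $\Ps$ satisfy a large deviations principle on $\Pmf(D_\beta)$ with speed $N$ and rate function $I$, and $I$ has compact level sets.
\end{theorem}

Each of the two bounds uses its own form of $I$. For $Q\in\Pmf(\Z^d\times\Z^d)$ and $x\in\Z^d$ define the path measures
\[
P_Q=\sum_{x,y}Q(x,y)\P^\beta_{x,y},\quad
K_x=\sum_y m(y)\P^\beta_{x,y},\quad
R=P_{m\otimes m},\quad
R^\circ=\sum_x m(x)\P^\beta_{x,x}.
\]
Thus $K_x$ is the law of a bridge from $x$ to a fresh point with law $m$. For $F\in\Cb$ define $\widehat F\in\Cb$ by
\[
\widehat F(\omega)=F(\omega)-\log\la\e^F,K_{\omega_0}\ra,
\]
so that $\la\e^{\widehat F},K_x\ra=1$ for every $x$.

\begin{lemma}[{\bf Two forms of the rate function}]\label{forms}
We have $I^{(Q)}(\mu)=H(\mu|P_Q)$ if $\mu_{0,\beta}=Q$, and $I^{(Q)}(\mu)=\infty$ otherwise. If $\mu_0\ne\mu_\beta$ then $I(\mu)=\infty$, and if $\mu_0=\mu_\beta$ then
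\begin{equation}\label{twoforms}
I(\mu)=H(\mu|P_{\mu_0\otimes m})=\sup_{F\in\Cb}\la\widehat F,\mu\ra.
\end{equation}
\end{lemma}

The proof is in the appendix. Since $\{\mu\colon\mu_0=\mu_\beta\}$ is closed and convex, the last expression shows that $I$ is convex and lower semicontinuous. The middle one shows that $I(R)=0$.

\subsection{Large deviations for empirical means}

Adams and Dorlas also consider the mean of paths $Y_N=\frac1N\sum_i\xi^{(i)}$ and the mean of occupation local times $Z_N=\frac1N\sum_i l_\beta(\xi^{(i)})$, where $l_\beta(\omega)=\frac1\beta\int_0^\beta\delta_{\omega_s}\,\dd s$. One statement covers both.

\begin{theorem}[{\bf LDP for means}]\label{means}
Let $\Xcal$ be a separable Banach space, and let $\Phi\colon D_\beta\to\Xcal$ be continuous with
\begin{equation}\label{moments}
\la\e^{\lambda\|\Phi\|},R+R^\circ\ra<\infty\qquad\text{for all }\lambda>0.
\end{equation}
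Under $\Ps$ the means $\frac1N\sum_i\Phi(\xi^{(i)})$ satisfy a large deviations principle on $\Xcal$ with speed $N$ and rate function
\[
J(z)=\inf_Q\Big\{H(Q|Q^{(1)}\otimes m)+\sup_{f\in\Xcal^*}\big[f(z)-\Lambda_Q(f\circ\Phi)\big]\Big\},
\]
where $Q$ runs over the elements of $\widetilde\Pmf$ with $H(Q|Q^{(1)}\otimes m)<\infty$.
\end{theorem}

Skorokhod convergence implies bounded convergence at almost every time. Hence the map $l_\beta\colon D_\beta\to\ell^1(\Z^d)$ and the inclusion $D_\beta\to L^2([0,\beta];\R^d)$ are continuous. The first is bounded and takes values in the closed subset $\Pmf(\Z^d)$, on which the norm induces the weak topology. It gives the principle for $Z_N$ in \cite[Th.~2.3]{AD08} with no further assumption. The second gives the principle for $Y_N$ in \cite[Th.~2.2]{AD08} under \eqref{moments}. This condition holds, for example, if the paths stay in a finite set, as they do in the applications to spin systems in \cite{AD08}.

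\begin{remark}
No moment condition is stated in \cite[Th.~2.2]{AD08}, but one is needed. Let $d=1$, let $m$ be a law on $\N$ with infinite mean, and let the bridge from $x$ to $y$ equal $x$ before time $\beta/2$ and $y$ from then on. Then $Y_N$ is the constant path $\frac1N\sum_iX_i$. Its norm tends to infinity in probability, which rules out a rate function with compact level sets.
\end{remark}

\subsection{Preliminaries}

Random elements $W_N$ of a Polish space satisfy a \emph{large deviations principle} with speed $N$ and rate function $I$ if $I$ has compact level sets and
\[
\liminf_{N\to\infty}\frac1N\log\P(W_N\in A)\ge-\inf_AI,\qquad
\limsup_{N\to\infty}\frac1N\log\P(W_N\in C)\le-\inf_CI
\]
for all open $A$ and closed $C$. They are \emph{exponentially tight} if for each $a$ there is a compact set $C$ with $\limsup_N\frac1N\log\P(W_N\notin C)\le-a$. Besides basic facts on weak convergence, the proof of Theorem~\ref{main} quotes only the following.

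\begin{itemize}
\item[(P1)] $H(\mu|\nu)=\sup_F\{\la F,\mu\ra-\log\la\e^F,\nu\ra\}$, where $F$ may run over either the bounded continuous or the bounded measurable functions \cite[Lemma~1.4.3]{DE97}.
\item[(P2)] For an exponentially tight sequence and a lower semicontinuous $I\ge0$, the lower bound for open sets and the upper bound for compact sets imply the full principle, including compactness of the level sets \cite[Lemma~1.2.18]{DZ98}.
\item[(P3)] If a stochastic matrix $q$ on a countable set has positive entries and an invariant probability measure $\nu$, then $q^k(x,\cdot)\to\nu$ as $k\to\infty$ for each $x$, pointwise and hence in total variation \cite[Th.~1.8.3]{N97}.
\end{itemize}
For Theorem~\ref{means} we use two more facts.
\begin{itemize}
\item[(P4)] Let $W_N$ satisfy a principle with rate function $I$. Let $\Psi_r$ be continuous maps into a metric space with metric $\varrho$ that converge as $r\to\infty$ to a measurable map $\Psi$, uniformly on each level set of $I$. Suppose that for all $\delta>0$
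\[
\lim_{r\to\infty}\limsup_{N\to\infty}\frac1N\log\P\big(\varrho(\Psi_r(W_N),\Psi(W_N))>\delta\big)=-\infty.
\]
Then $\Psi(W_N)$ satisfies a principle with rate function $z\mapsto\inf_{\Psi^{-1}(z)}I$ \cite[Th.~4.2.23]{DZ98}.
\item[(P5)] A convex lower semicontinuous function $\Xcal\to[0,\infty]$ equals its double Legendre--Fenchel transform \cite[Lemma~4.5.8]{DZ98}.
\end{itemize}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

By (P2) and the exponential tightness shown in Lemma~\ref{exptight}, it suffices to prove the lower bound for open sets and the upper bound for compact sets.

\subsubsection{Proof of the lower bound}

Let $A$ be open and let $\mu\in A$ with $I(\mu)<\infty$. For small $\eps>0$ the measure $(1-\eps)\mu+\eps R$ lies in $A$, and by convexity its rate is at most $I(\mu)$. So we may assume that $\mu\ge\eps R$. By Lemma~\ref{forms}, $\mu$ has a density $g$ with respect to $P_{\mu_0\otimes m}$, and $I(\mu)=\la\log g,\mu\ra$. In particular $\mu_0=\mu_\beta$ is concentrated on $S=\{x\colon m(x)>0\}$. For $x\in S$ let $\mu^x=\mu(\cdot\,|\,\omega_0=x)$; it has density $g$ with respect to $K_x$.

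\smallskip\noindent{\bf Step 1: One cycle.}
Let $\mathbf P$ be the law of the Markov chain $\xi^{(1)},\xi^{(2)},\dots$ in $D_\beta$ with initial law $R$ and transition kernel $\omega\mapsto K_{\omega_\beta}$. Given that $\sigma$ is the cycle $(1\,2\,\cdots\,N)$, the first $N-1$ paths in \eqref{sym} are distributed as under $\mathbf P$. By relabelling, all $(N-1)!$ permutations with one cycle give the same law to $L_N$. Moreover, $L_N$ and $L_{N-1}$ differ by at most $1/N$ on every Borel set, and hence in the L\'evy--Prohorov metric. So for a sufficiently small ball $U$ around $\mu$ and all large $N$,
\begin{equation}\label{onecycle}
\Ps(L_N\in A)\ge\frac1N\,\mathbf P(L_{N-1}\in U).
\end{equation}

\smallskip\noindent{\bf Step 2: A chain for which $\mu$ is typical.}
Let $\widetilde{\mathbf P}$ be the law of the chain with initial law $\mu$ and kernel $\omega\mapsto\mu^{\omega_\beta}$. It is stationary because $\mu_0=\mu_\beta$. The stochastic matrix $q(x,y)=\mu^x(\omega_\beta=y)$ on $S$ preserves $\mu_0$, and its entries are positive because $\mu\ge\eps R$. Given $\xi^{(1)}=\omega$, the law of $\xi^{(k+2)}$ is $\sum_yq^k(\omega_\beta,y)\mu^y$, which tends to $\mu$ in total variation by (P3).

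For bounded measurable $\varphi$, the covariance of $\varphi(\xi^{(1)})$ and $\varphi(\xi^{(k)})$ therefore tends to zero, and so does the variance of $\la\varphi,L_n\ra$. Truncation and stationarity now give
\begin{equation}\label{lln}
\la\varphi,L_n\ra\to\la\varphi,\mu\ra\quad\text{in }L^1(\widetilde{\mathbf P}),\qquad\text{for every }\varphi\in L^1(\mu).
\end{equation}

\smallskip\noindent{\bf Step 3: Change of measure.}
On the first $n$ paths, the density of $\widetilde{\mathbf P}$ with respect to $\mathbf P$ is
\[
\rho_n=\frac{\mu_0(\xi^{(1)}_0)}{m(\xi^{(1)}_0)}\prod_{i=1}^ng(\xi^{(i)}).
\]
Fix $\eta>0$ and let $E_n=\{L_n\in U,\ \rho_n\le\e^{n(I(\mu)+\eta)}\}$. Apply \eqref{lln} to $\log g$ and to finitely many test functions defining a neighbourhood of $\mu$ inside $U$. This shows that $\widetilde{\mathbf P}(E_n)\to1$. Since
\[
\mathbf P(L_n\in U)\ge\mathbf P(E_n)\ge\e^{-n(I(\mu)+\eta)}\,\widetilde{\mathbf P}(E_n)
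\]
and $\eta$ is arbitrary, \eqref{onecycle} yields $\liminf_N\frac1N\log\Ps(L_N\in A)\ge-I(\mu)$.\qed

\subsubsection{Proof of the upper bound}

The bound rests on the following estimate.

\begin{lemma}[{\bf Cycle estimate}]\label{cyclelemma}
Let $F\in\Cb$ and let $\theta$ be an integer with $\e^{\widehat F}\le\theta$. Then for all $N$,
\[
\Es\big(\e^{N\la\widehat F,L_N\ra}\big)\le(N+1)^{\theta}.
\]
\end{lemma}

\begin{proof}
Put $t(x,y)=m(y)\,\E^\beta_{x,y}(\e^{\widehat F})$. This matrix is stochastic because $\la\e^{\widehat F},K_x\ra=1$, and $t(x,y)\le\theta m(y)$. Hence for every $k\ge1$,
\[
\operatorname{Tr}t^k=\sum_{x,z}t^{k-1}(x,z)\,t(z,x)\le\theta\sum_xm(x)\sum_zt^{k-1}(x,z)=\theta.
\]
Since $\prod_im(x_i)=\prod_im(x_{\sigma(i)})$, the expectation in the lemma equals
\[
\frac1{N!}\sum_{\sigma\in\Sym_N}\ \sum_{x_1,\dots,x_N}\ \prod_{i=1}^Nt(x_i,x_{\sigma(i)}).
\]
The inner sum factorises over the cycles of $\sigma$, and a cycle of length $k$ contributes $\operatorname{Tr}t^k$. By \eqref{cycles} the expectation is at most
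\[
\frac1{N!}\sum_{\sigma\in\Sym_N}\theta^{c(\sigma)}=\binom{N+\theta-1}{\theta-1}\le(N+1)^\theta.\qedhere
\]
\end{proof}

Now let $C\subset\Pmf(D_\beta)$ be compact and let $a<\inf_CI$. The terminal points are a permutation of the initial points, so $L_N$ lies almost surely in the closed set $\{\mu\colon\mu_0=\mu_\beta\}$. We may therefore assume that $C$ is contained in this set. By \eqref{twoforms}, the open sets $\{\mu\colon\la\widehat F,\mu\ra>a\}$ with $F\in\Cb$ cover $C$. Take a finite subcover, given by $F_1,\dots,F_k$, and an integer $\theta$ that bounds all the $\e^{\widehat F_j}$. Markov's inequality and Lemma~\ref{cyclelemma} give
\[
\Ps(L_N\in C)\le\sum_{j=1}^k\Ps\big(\la\widehat F_j,L_N\ra>a\big)\le k(N+1)^\theta\e^{-Na}.
\]
Letting $N\to\infty$ and then $a\uparrow\inf_CI$ proves the upper bound.\qed

\subsection{Exponential tightness}\label{tight}

\begin{lemma}\label{exptight}
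For every measurable $V\colon D_\beta\to[0,\infty]$,
\begin{equation}\label{holder}
\Es\big(\e^{N\la V,L_N\ra}\big)\le\max\big\{\la\e^{3V},R\ra,\la\e^{3V},R^\circ\ra\big\}^{N/3}.
\end{equation}
Consequently $(L_N)$ is exponentially tight under $\Ps$.
\end{lemma}

\begin{proof}
Condition on $\sigma$. Colour each cycle with three colours so that $i$ and $\sigma(i)$ have different colours unless $i=\sigma(i)$. Within a colour class the sets $\{i,\sigma(i)\}$ are disjoint. The paths in that class are therefore independent, with law $R^\circ$ if $i=\sigma(i)$ and law $R$ otherwise. H\"older's inequality over the three classes gives \eqref{holder}.

Choose compact sets $C_1\subset C_2\subset\dots$ in $D_\beta$ with $(R+R^\circ)(C_k^{\rm c})\le\e^{-4k}$, and let $V=\sum_{k\ge1}\one_{C_k^{\rm c}}$. Then $\{V\ge k\}=C_k^{\rm c}$, so both integrals on the right of \eqref{holder} are at most $1+\sum_{k\ge1}\e^{-k}<2$. Hence $\Ps(\la V,L_N\ra>a)\le2^N\e^{-Na}$. Every $\mu$ with $\la V,\mu\ra\le a$ satisfies $\mu(C_k^{\rm c})\le a/k$ for all $k$. By Prohorov's theorem these measures form a relatively compact set.
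\end{proof}

\subsection{Proof of Theorem~\ref{means}}\label{proofmeans}

If $I(\mu)<\infty$, then projecting \eqref{twoforms} onto the terminal point gives $H(\mu_0|m)=H(\mu_\beta|m)\le I(\mu)$. Thus $H(\mu|R)=H(\mu_0|m)+I(\mu)\le2I(\mu)$. By (P1) and monotone convergence,
\begin{equation}\label{entropyineq}
\la V,\mu\ra\le2I(\mu)+\log\la\e^V,R\ra\qquad\text{for all measurable }V\ge0.
\end{equation}

\smallskip\noindent{\bf Step 1: Contraction.}
Let $\Psi(\mu)=\int\Phi\,\dd\mu$ if $\la\|\Phi\|,\mu\ra<\infty$, and $\Psi(\mu)=0$ otherwise. The first case applies to $L_N$ and, by \eqref{entropyineq}, whenever $I(\mu)<\infty$. The function $\Phi_r=r\Phi/\max\{r,\|\Phi\|\}$ is bounded and continuous, so $\Psi_r(\mu)=\int\Phi_r\,\dd\mu$ is continuous.

Apply \eqref{entropyineq} and \eqref{holder} to $V=\lambda\|\Phi-\Phi_r\|$. By \eqref{moments} and dominated convergence, the integrals on their right hand sides tend to $1$ as $r\to\infty$. Therefore
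\begin{gather*}
\limsup_{r\to\infty}\ \sup_{I(\mu)\le a}\|\Psi(\mu)-\Psi_r(\mu)\|\le2a/\lambda,\\
\limsup_{r\to\infty}\limsup_{N\to\infty}\frac1N\log\Ps\big(\|\Psi(L_N)-\Psi_r(L_N)\|>\delta\big)\le-\lambda\delta.
\end{gather*}
As $\lambda$ is arbitrary, (P4) and \eqref{rate} give a principle for $\Psi(L_N)$ with rate function
\[
z\mapsto\inf_Q\big\{H(Q|Q^{(1)}\otimes m)+J^{(Q)}(z)\big\},\qquad J^{(Q)}(z)=\inf_{\Psi(\mu)=z}I^{(Q)}(\mu).
\]

\smallskip\noindent{\bf Step 2: Duality.}
Fix $Q\in\widetilde\Pmf$ with $H(Q|Q^{(1)}\otimes m)<\infty$. Each level set of the convex function $I^{(Q)}$ is the intersection of a level set of $I$ with $\{\mu\colon\mu_{0,\beta}=Q\}$. So it is compact, and $\Psi$ is affine and continuous on it. Hence $J^{(Q)}$ is convex and lower semicontinuous. By (P5) it remains to show that
\begin{equation}\label{dual}
\sup_{\mu\colon I^{(Q)}(\mu)<\infty}\big\{\la F,\mu\ra-I^{(Q)}(\mu)\big\}=\Lambda_Q(F)
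\end{equation}
for $F=f\circ\Phi$ with $f\in\Xcal^*$. We prove this for all measurable $F$ with $\la\e^{|F|},R\ra<\infty$.

Taking $\mu=P_Q$ and $V(\omega)=\log\E^\beta_{\omega_0,\omega_\beta}(\e^{|F|})$ in \eqref{entropyineq} shows that $\Lambda_Q(|F|)<\infty$. The series $\Lambda_Q(F)$ thus converges absolutely. Let $\nu$ have density $\e^{F(\omega)}/\E^\beta_{\omega_0,\omega_\beta}(\e^F)$ with respect to $P_Q$, so that $\nu_{0,\beta}=Q$. If $I^{(Q)}(\mu)<\infty$, then $F\in L^1(\mu)$ by \eqref{entropyineq}, and Lemma~\ref{forms} gives
\[
\la F,\mu\ra-I^{(Q)}(\mu)=\Lambda_Q(F)-H(\mu|\nu).
\]
This proves ``$\le$'' in \eqref{dual}. If $F$ is bounded above, then $I^{(Q)}(\nu)\le\sup F-\Lambda_Q(F)<\infty$, and $\mu=\nu$ gives equality. For general $F$, the left side of \eqref{dual} is therefore at least $\Lambda_Q(F\wedge n)$, which tends to $\Lambda_Q(F)$ as $n\to\infty$.\qed

\section{Appendix: the rate function as a relative entropy}\label{appendix}

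Lemma~\ref{forms} follows from a standard conditional version of (P1), used twice.

\begin{lemma}\label{conditional}
Let $\pi$ be a continuous map from $D_\beta$ to a countable discrete set $\Gamma$, and for $\gamma\in\Gamma$ let $\kappa_\gamma\in\Pmf(D_\beta)$ be concentrated on $\{\pi=\gamma\}$. Let $\mu\in\Pmf(D_\beta)$ and $\nu=\sum_\gamma\mu(\pi=\gamma)\kappa_\gamma$. Then
\[
H(\mu|\nu)=\sup_{F\in\Cb}\big\la F-\log\la\e^F,\kappa_\pi\ra,\mu\big\ra.
\]
\end{lemma}

\begin{proof}
The function $G=F-\log\la\e^F,\kappa_\pi\ra$ is bounded and continuous, and $\la\e^G,\nu\ra=1$. Jensen's inequality and (P1) give, respectively,
\[
\la F,\mu\ra-\log\la\e^F,\nu\ra\le\la G,\mu\ra\le H(\mu|\nu).
\]
Take the supremum over $F$ and use (P1) on the left.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{forms}]
The choice $F=s\one\{\omega_0=x,\omega_\beta=y\}$ shows that $I^{(Q)}(\mu)\ge s(\mu_{0,\beta}(x,y)-Q(x,y))$ for all $s\in\R$. Hence $I^{(Q)}(\mu)=\infty$ unless $Q=\mu_{0,\beta}$, and so $I(\mu)=\infty$ unless $\mu_0=\mu_\beta$.

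Let $Q=\mu_{0,\beta}$. Lemma~\ref{conditional} with $\pi(\omega)=(\omega_0,\omega_\beta)$ and $\kappa_{(x,y)}=\P^\beta_{x,y}$ gives $I^{(Q)}(\mu)=H(\mu|P_Q)$. On the paths from $x$ to $y$, both $P_Q$ and $P_{\mu_0\otimes m}$ are multiples of $\P^\beta_{x,y}$. So $\mu\ll P_{\mu_0\otimes m}$ if and only if $Q\ll\mu_0\otimes m$ and $\mu\ll P_Q$, and in that case, $\mu$-almost surely,
\[
\frac{\dd\mu}{\dd P_{\mu_0\otimes m}}(\omega)=\frac{Q(\omega_0,\omega_\beta)}{\mu_0(\omega_0)\,m(\omega_\beta)}\,\frac{\dd\mu}{\dd P_Q}(\omega).
\]
Integrating the logarithm gives $H(\mu|P_{\mu_0\otimes m})=H(Q|\mu_0\otimes m)+H(\mu|P_Q)$; if absolute continuity fails, both sides are infinite. For $\mu_0=\mu_\beta$ this is the first equality in \eqref{twoforms}. The second is Lemma~\ref{conditional} with $\pi(\omega)=\omega_0$ and $\kappa_x=K_x$.
\end{proof}

\end{document}
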